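\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title[Total Colorings of Complete Multipartite Graphs]{The Hoffman--Rodger Conjecture on Total Colorings of Complete Multipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete multipartite graph with maximum degree $\Delta$. We show that the vertices and edges of $K$ can be properly colored with $\Delta+1$ colors unless $K=K_{r,r}$, or $K$ has even order and $\sum_v(\Delta-\deg(v))$ is less than the number of parts of odd size. This proves a conjecture of Hoffman and Rodger (Congr. Numer. 113 (1996), 205--220), and determines the total chromatic number of every complete multipartite graph. The regular case is due to Bermond (J. London Math. Soc. 9 (1974), 279--285), and the case of at most six parts was settled in a series of papers. Our proof amalgamates a single part, and its length does not depend on the number of parts.
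\end{abstract}

\maketitle

\section{Introduction}

A {\it total coloring} of a simple graph $G$ assigns colors to its vertices and edges so that adjacent vertices, adjacent edges, and incident vertices and edges receive different colors. The least number of colors in a total coloring is the {\it total chromatic number} $\chi''(G)$. Clearly $\chi''(G)\geq \Delta(G)+1$. We say that $G$ is of {\it Type~1} if $\chi''(G)=\Delta(G)+1$, and of {\it Type~2} if $\chi''(G)=\Delta(G)+2$. For $q\geq 1$, the {\it complete multipartite graph} $K(r_0,\dots,r_q)$ has parts $V_0,\dots,V_q$ with $|V_j|=r_j\geq1$, and two vertices are adjacent when they lie in different parts.

Our goal is to find the total chromatic number of every complete multipartite graph. Behzad, Chartrand and Cooper \cite{BCC} did this for complete graphs and complete bipartite graphs in 1967, and Bermond \cite{Bermond} did it when all parts have the same size. Yap \cite{Yap} proved that every complete multipartite graph is of Type~1 or Type~2, and Chew and Yap \cite{ChewYap} proved that those of odd order are of Type~1. A classification in the even case was conjectured by Hoffman and Rodger \cite{HRtotal} (see also \cite{DalalRodger}). It was verified for three parts by Chew and Yap \cite{ChewYap}, for four parts by Dong and Yap \cite{DongYap}, for five parts by Dalal and Rodger \cite{DalalRodger}, and for six parts by Dalal, Panda and Rodger \cite{DPR2}. It is also known for various graphs that are not too close to being regular, for instance when the second smallest part is smaller than the third smallest \cite{DPR1}. To the best of our knowledge, it has remained open for seven or more parts. For the corresponding edge-coloring problem we refer the reader to \cite{HRindex}, and for recent work on edge-coloring general dense graphs, to \cite{CFS}.

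The following notation will be used throughout. We let $K=K(r_0,\dots,r_q)$ with $r_0\leq\dots\leq r_q$, and
\begin{align*}
 r&:=r_0, & n&:=|V(K)|, & W&:=V(K)\setminus V_0, & N&:=|W|=n-r=\Delta(K).
\end{align*}
The number of parts of odd size is $\odd(K)$, and the {\it deficiency} of $K$ is
\[
 \df(K):=\sum_{v\in V(K)}\big(N-\deg_K(v)\big)=\sum_{j=1}^q r_j(r_j-r).
\]
Since $\df(K)=nN-2|E(K)|$, we have
\begin{equation}\label{parity}
 \df(K)\equiv \odd(K)\equiv 0 \quad\mbox{and}\quad N\equiv r \pmod 2 \qquad\mbox{if $n$ is even}.
\end{equation}
The complement of a graph $G$ is $\bar G$, and $\nu(G)$ is the size of a maximum matching of $G$.

These are the earlier results on total colorings that we rely on.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] \textup{\cite{Yap}} $\chi''(K)\leq \Delta(K)+2$.
\item[\textup{(ii)}] \textup{\cite{BCC}} $K(r_0,r_1)$ is of Type~2 if and only if $r_0=r_1$.
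\item[\textup{(iii)}] \textup{\cite{ChewYap}} If $n$ is odd, then $K$ is of Type~1.
\item[\textup{(iv)}] \textup{\cite{Hilton}} A simple graph $G$ of even order $n$ with $\Delta(G)=n-1$ is of Type~2 if and only if $|E(\bar G)|+\nu(\bar G)<n/2$.
\item[\textup{(v)}] \textup{\cite{ChenFu}} A simple graph $G$ of even order $n$ with $\Delta(G)=n-2$ is of Type~2 if and only if $\bar G$ is the disjoint union of an edge and a star with $n-3$ edges.
\end{enumerate}
\end{theorem}

In a total coloring, a color is {\it missing} at $v$ if it occurs neither on $v$ nor on an edge incident with $v$. Suppose that $n$ is even and that $K$ is totally colored with $N+1$ colors. Each part of odd size has a color that occurs on an odd number of its vertices, and different parts give different colors. The edges of such a color cover an even number of vertices, so the color is missing at some vertex. Exactly $N-\deg_K(v)$ colors are missing at $v$, and hence
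\begin{equation}\label{nec}
 \df(K)\geq \odd(K).
\end{equation}
Hoffman and Rodger conjectured that, apart from $K_{r,r}$, this is the only obstruction. Our main result confirms their conjecture.

\begin{theorem}\label{main}
A complete multipartite graph $K$ satisfies $\chi''(K)=\Delta(K)+2$ if either of the following conditions holds.
\begin{enumerate}
\item[\textup{(i)}] $K=K_{r,r}$.
\item[\textup{(ii)}] $K$ has even order and $\df(K)<\odd(K)$.
\end{enumerate}
In all other cases, $\chi''(K)=\Delta(K)+1$.
\end{theorem}

After Theorem \ref{known}, what is left is to color $K$ when $n$ is even, $r\geq3$, $q\geq2$ and \eqref{nec} holds. We do this without using any of the earlier partial results.

We follow the scheme by which Bahmanian \cite{Bah} extended Ryser's theorem \cite{Ryser} to $\rho$-latin rectangles. The uncolored piece of the graph is amalgamated, the extension problem becomes a factor problem in the bigraph of vertices and missing colors, and a detachment restores the graph. Amalgamations were first applied to the present conjecture by Dalal and Rodger \cite{DalalRodger}, and then in \cite{DPR1,DPR2}. Here we amalgamate only the smallest part $V_0$. We add auxiliary edges inside the other parts so that the required factor is forced by parity, and all but $q$ of the colors can then be placed by Vizing's theorem. The remaining $q$ colors are placed greedily.

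In the resulting coloring, all parts but one are monochromatic (see Corollary \ref{mono}).

\section{Tools}

We write $x\approx y$ for $\lfloor y\rfloor\leq x\leq\lceil y\rceil$, and all congruences are modulo $2$. A list of integers is {\it almost constant} if any two of its terms differ by at most one.

Graphs have no loops, and they are simple unless we call them multigraphs. The subgraph of $G$ induced by $U$ is $G[U]$, and $\mult_G(uv)$ is the number of edges joining $u$ and $v$. A {\it non-neighbor} of $v$ is a vertex other than $v$ that is not adjacent to $v$. For a matching $F$, $V(F)$ is the set of vertices that $F$ covers. If $G$ is edge-colored, then $G(c)$ is the spanning subgraph formed by the edges of color $c$, and $c$ is {\it missing} at $v$ if $\deg_{G(c)}(v)=0$.

To {\it detach} a vertex $\alpha$ of a multigraph into $\alpha_1,\dots,\alpha_p$ is to replace $\alpha$ by these new vertices, and each edge $\alpha u$ by some edge $\alpha_iu$ of the same color. The reverse operation is {\it amalgamation}. We need the following case of a theorem of Bahmanian and Rodger; see \cite{BRsurvey} for an introduction to the method.

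\begin{lemma}[\cite{BR}]\label{detach}
Let $\alpha$ be a vertex of an edge-colored multigraph $G$, and let $p\geq1$. Then $\alpha$ can be detached into $\alpha_1,\dots,\alpha_p$ so that the resulting multigraph $G'$ has the following properties for $1\leq i\leq p$.
\begin{enumerate}
\item[\textup{(i)}] $\deg_{G'(c)}(\alpha_i)\approx\deg_{G(c)}(\alpha)/p$ for every color $c$;
\item[\textup{(ii)}] $\mult_{G'}(\alpha_iu)\approx\mult_G(\alpha u)/p$ for every $u\in V(G)\setminus\{\alpha\}$.
\end{enumerate}
\end{lemma}

The next lemma combines Vizing's theorem with the equalization of color classes. This is a standard device in the edge-coloring of dense graphs.

\begin{lemma}\label{equal}
Let $G$ be a graph with $\Delta(G)\leq k-1$, and let $s$ be an integer such that
\[
 \sum_{v\in V(G)}\big(k-\deg_G(v)\big)=sk \quad\mbox{and}\quad s\equiv |V(G)|.
\]
Then $G$ has a proper $k$-edge-coloring in which each color is missing at exactly $s$ vertices.
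\end{lemma}

\begin{proof}
By Vizing's theorem \cite{Vizing}, $G$ has a proper $k$-edge-coloring. By \cite{McD,deWerra}, it therefore has one in which the sizes of the color classes are almost constant. Color $c$ is missing at $\mu_c:=|V(G)|-2|E(G(c))|$ vertices. The numbers $\mu_c$ have average $s$, are congruent to $s$, and differ from one another by at most $2$. If they were not all equal to $s$, one would be at least $s+2$ and another at most $s-2$, which is impossible.
\end{proof}

The two lemmas already give the following theorem of Laskar and Hare. Its proof is the model for the proof of Theorem \ref{main}.

\begin{theorem}[\cite{LH}]
If $n$ is even and $r_0=\dots=r_q$, then $K$ has a proper $N$-edge-coloring.
\end{theorem}

\begin{proof}
The graph $K[W]$ is $(N-r)$-regular. Color it using Lemma \ref{equal} with $k=N$ and $s=r$. Join a new vertex $\alpha$ to each $v\in W$ by $r$ edges, one for each color missing at $v$, and use Lemma \ref{detach} to detach $\alpha$ into $r$ vertices.
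\end{proof}

A list of integers is {\it graphic} if it is the degree list of a graph. An almost constant list of $m$ integers from $\{0,\dots,m-1\}$ with even sum is graphic. Indeed, start from any graph with $m$ vertices and the right number of edges. As long as $\deg(u)\geq\deg(v)+2$ for some $u$ and $v$, some edge $ux$ can be replaced by a new edge $vx$, and this lowers the sum of the squares of the degrees. We also need Kundu's theorem.

\begin{theorem}[\cite{Kundu}]\label{kundu}
Suppose that $(d_1,\dots,d_m)$ and $(d_1-k_1,\dots,d_m-k_m)$ are graphic, where $k_1,\dots,k_m$ are non-negative and almost constant. Then some graph with degrees $d_1,\dots,d_m$ has a spanning subgraph with degrees $k_1,\dots,k_m$, respectively.
\end{theorem}

Our last tool is a well-known property of maximum matchings.

\begin{lemma}\label{matching}
If $u$ and $v$ are distinct vertices that are not covered by a maximum matching $F$ of a graph $G$, then $\deg_G(u)+\deg_G(v)\leq 2|F|$.
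\end{lemma}

\begin{proof}
All neighbors of $u$ and $v$ lie in $V(F)$. If three edges joined $\{u,v\}$ to the ends of one edge of $F$, then that edge could be replaced by two of them.
\end{proof}

\section{Ryser's Theorem for Total Colorings}

Ryser's theorem says when a latin rectangle extends to a latin square. Here we ask when a total coloring of $K[W]$ extends to $K$ with $V_0$ monochromatic. As in \cite{Bah}, the answer is given by a subgraph with prescribed degrees in the bigraph that joins each vertex to its missing colors. We describe this subgraph by the neighborhoods $L(v)$ of the vertices $v\in W$.

\begin{lemma}\label{ryser}
Let $K[W]$ be totally colored with the colors $0,1,\dots,N$, and suppose that no vertex has color $0$. This coloring extends to a total coloring of $K$ with the same colors, in which every vertex of $V_0$ has color $0$, if and only if there are sets $L(v)\subseteq\{1,\dots,N\}$, $v\in W$, such that
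\begin{equation}\label{lists}
\begin{cases}
 L(v) \mbox{ consists of $r$ colors that are missing at $v$} & \mbox{for } v\in W,\\
 |\{v\in W: c\in L(v)\}|=r & \mbox{for } 1\leq c\leq N.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Given an extension, let $L(v)$ be the set of colors on the edges from $v$ to $V_0$. The $N$ edges at a vertex of $V_0$ use each of $1,\dots,N$ exactly once, so \eqref{lists} holds.

Conversely, suppose that \eqref{lists} holds. Amalgamate $V_0$ into a vertex $\alpha$, so that $\mult(\alpha v)=r$ for $v\in W$. Color the $\alpha v$-edges with the $r$ colors of $L(v)$. Then $\alpha$ has degree $r$ in each of the colors $1,\dots,N$, and degree $0$ in color $0$. Use Lemma \ref{detach} to detach $\alpha$ into $r$ vertices. Each new vertex is joined once to each $v\in W$, so the resulting graph is $K$. Each new vertex is incident with one edge of each of the colors $1,\dots,N$, and we give it color $0$.
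\end{proof}

We shall reserve color $i$ for the vertices of $V_i$ when $0\leq i<q$. The number of remaining colors $q,\dots,N$ is
\[
 k:=N+1-q.
\]
The following structure contains all that has to be chosen by hand. Its graphs may have edges inside the parts of $K$.

\begin{definition}\label{scaffold}
A {\it scaffold} for $K$ consists of matchings $F_0,\dots,F_{q-1}$ and a graph $G$ on the vertex set $W$, together with sets $A_1,\dots,A_{q-1}\subseteq W$, that satisfy the conditions below. Here $a(v)$ is the number of indices $i$ with $v\in A_i$.
\begin{enumerate}
\item[(S1)] $F_0,\dots,F_{q-1},G$ are pairwise edge-disjoint, and their union contains $K[W]$.
\item[(S2)] For $1\leq i<q$, the sets $V_i$, $A_i$ and $V(F_i)$ are pairwise disjoint, and $|A_i|=r$.
\item[(S3)] For $v\in W$, we have $a(v)\leq r-1$ and $\deg_G(v)=k-r+a(v)$.
\item[(S4)] In $G$, every vertex of $V_q$ has a neighbor in $V_q$.
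\end{enumerate}
\end{definition}

\begin{theorem}\label{extend}
If $n$ is even and $K$ has a scaffold, then $K$ has a total coloring with $N+1$ colors in which each of $V_0,\dots,V_{q-1}$ is monochromatic.
\end{theorem}

\begin{proof}
By (S3), $\Delta(G)\leq k-1$. By (S2) and (S3),
\[
 \sum_{v\in W}\big(k-\deg_G(v)\big)=\sum_{v\in W}\big(r-a(v)\big)=rN-r(q-1)=rk.
\]
Also $r\equiv N$ by \eqref{parity}. So Lemma \ref{equal} gives a proper edge-coloring of $G$ with the colors $q,\dots,N$ in which each of these colors is missing at exactly $r$ vertices.

Give color $i$ to the edges of $F_i$ for $0\leq i<q$, and to the vertices of $V_i$ for $1\leq i<q$. For each $v\in V_q$, use (S4) to choose an edge of $G[V_q]$ at $v$, and give $v$ the color of this edge. Now discard all edges that are not in $K$.

We claim that this is a total coloring of $K[W]$. By (S1), every edge has one color, and adjacent edges have different colors. Vertices in different parts have different colors, because those in $V_q$ have colors at least $q$. For $1\leq i<q$, no edge of color $i$ meets $V_i$, by (S2). Finally, if $v\in V_q$, then the only edge at $v$ that had the color of $v$ has been discarded.

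For $v\in W$, let
\[
 L(v):=\{i: v\in A_i\}\cup\{c\in\{q,\dots,N\}: \deg_{G(c)}(v)=0\}.
\]
By (S2) and our choice of vertex colors, every color of $L(v)$ is missing at $v$ in the total coloring. By (S3), $|L(v)|=a(v)+(r-a(v))=r$. Each of the colors $1,\dots,N$ lies in exactly $r$ of the sets $L(v)$, and no vertex of $W$ has color $0$. The result follows from Lemma \ref{ryser}.
\end{proof}

\section{The Hoffman--Rodger Conjecture}

We now show that the necessary condition \eqref{nec} is enough to build a scaffold.

\begin{theorem}\label{exists}
If $n$ is even, $r\geq3$, $q\geq2$ and $\df(K)\geq\odd(K)$, then $K$ has a scaffold.
\end{theorem}

\begin{proof}
Let $\varepsilon\in\{0,1\}$ satisfy $\varepsilon\equiv r_q$. If $r_q=r$, then $\df(K)=0$, and so $\odd(K)=0$. Therefore,
\begin{equation}\label{big}
 r_q>r \quad\mbox{whenever some part has odd size.}
\end{equation}
Define the {\it capacities}
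\[
 c_j:=\begin{cases} r_j(r_j-r) & \mbox{if } 1\leq j<q,\\ r_q(r_q-r)-\varepsilon & \mbox{if } j=q.\end{cases}
\]
They are non-negative by \eqref{big}, and
\begin{equation}\label{capsum}
 c_1+\dots+c_q=\df(K)-\varepsilon\equiv\varepsilon.
\end{equation}

\medskip\noindent{\bf Step 1: Vertices to be skipped.}
We choose sets $Z_0,\dots,Z_{q-1}\subseteq W$, where color $i$ will be missing at the vertices of $Z_i$. Let $z(v)$ be the number of indices $i$ with $v\in Z_i$, and let $z_j:=\sum_{v\in V_j}z(v)$. We require that
\begin{equation}\label{Z}
\begin{cases}
 Z_i\cap V_i=\emptyset \mbox{ and } |Z_i|\equiv r_i & \mbox{for } 0\leq i<q,\\
 z_j\leq c_j \mbox{ and } z_j\equiv c_j & \mbox{for } 1\leq j\leq q,\\
 z \mbox{ is almost constant on } V_j & \mbox{for } 1\leq j\leq q.
\end{cases}
\end{equation}
It suffices to specify sizes $|Z_i\cap V_j|\leq r_j$ that meet the first two conditions. The third is then met by ordering $V_j$ cyclically and taking $Z_0\cap V_j, Z_1\cap V_j,\dots$ to be consecutive intervals.

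First suppose that $q\geq3$. Let $I:=\{i: 1\leq i<q,\ r_i \mbox{ is odd}\}$. By \eqref{parity} and \eqref{capsum},
\[
 |I|\leq\odd(K)-\varepsilon\leq c_1+\dots+c_q \quad\mbox{and}\quad |I|\equiv r+\varepsilon.
\]
Give each part $V_j$ a supply of $c_j$ tokens. We assign distinct tokens to the indices in $I$ so that $i$ does not receive a token of $V_i$. This is possible by Hall's theorem. Indeed, a single index may take a token of $V_q$, and $c_q>0$ by \eqref{big} if $I\neq\emptyset$; and for two or more indices, every token is available to at least one of them.

For $i\in I$, let $Z_i$ consist of one vertex of the part whose token $i$ received. For the other $i\geq1$, let $Z_i=\emptyset$. Let $Z_0$ consist of one vertex from each part that has an odd number of unused tokens. Then $z_j\leq c_j$ and $z_j\equiv c_j$ for all $j$, and
\[
 |Z_0|\equiv c_1+\dots+c_q-|I|\equiv r.
\]
So \eqref{Z} holds. Each $Z_i$ has at most one vertex in each part, and none in a part of size $r$. Hence,
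\begin{equation}\label{left}
 |V_j\setminus Z_i|\geq\max\{r,\,r_j-1\}\quad\mbox{for all $i$ and $j$, if } q\geq3.
\end{equation}

Now suppose that $q=2$. Let $\eta\in\{0,1\}$ satisfy $\eta\equiv c_1$, and note that $\eta\leq r_1-r$. We take
\begin{align}\label{three}
 |Z_0\cap V_1|&=\eta, & |Z_0\cap V_2|&=r_2-r_1+\eta, & |Z_1\cap V_1|&=0, & |Z_1\cap V_2|&=r_2-r.
\end{align}
Since $r+r_1+r_2$ is even, $|Z_0|\equiv r$ and $|Z_1|\equiv r_1$. Clearly $z_1=\eta\leq c_1$ and $z_1\equiv c_1$. Also $z_1+z_2\equiv r+r_1\equiv\varepsilon$, so $z_2\equiv c_2$ by \eqref{capsum}. Finally, $z_2\leq2(r_2-r)\leq c_2$. So \eqref{Z} holds again.

\medskip\noindent{\bf Step 2: Edges inside the parts.}
Fix a vertex $w$ that minimizes $z$ on $V_q$. Let $e(w):=\varepsilon$, and let $e(v):=0$ for all other $v\in W$. By \eqref{Z}, the function $z+e$ is almost constant on each $V_j$, and its sum over $V_j$ is at most $r_j(r_j-r)$ and is congruent to $r_j(r_j-r)$. It follows that the numbers
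\[
 r_j-r-z(v)-e(v),\qquad v\in V_j,
\]
are almost constant, lie between $0$ and $r_j-r$, and have even sum. So they are the degrees of a graph $J_j$ on $V_j$.

The numbers $1+e(v)$, $v\in V_q$, have even sum $r_q+\varepsilon$. Adding them to the degrees of $J_q$ gives the list $r_q-r+1-z(v)$, $v\in V_q$. This list is almost constant, lies between $1$ and $r_q-1$, and has even sum, so it is graphic. By Theorem \ref{kundu}, we may choose $J_q$ together with a graph $R$ on $V_q$ that is edge-disjoint from $J_q$ and satisfies
\[
 \deg_R(v)=1+e(v)\quad\mbox{for } v\in V_q.
\]
We put $R$ aside until Step 4. Let $H:=K[W]\cup J_1\cup\dots\cup J_q$. This graph is simple, and
\begin{equation}\label{degH}
 \deg_H(v)=N-r-z(v)-e(v)\quad\mbox{for } v\in W.
\end{equation}
Equivalently, $v$ has $r-1+z(v)+e(v)$ non-neighbors in $H$.

\medskip\noindent{\bf Step 3: The matchings.}
Let $U_i:=W\setminus(V_i\cup Z_i)$ for $0\leq i<q$. By \eqref{parity} and \eqref{Z}, $|U_0|$ is even and $|U_i|\equiv r$ for $i\geq1$. We find pairwise edge-disjoint matchings $F_i\subseteq H[U_i]$ such that the sets $A_i:=U_i\setminus V(F_i)$ satisfy
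\begin{equation}\label{A}
\begin{cases}
 A_0=\emptyset,\\
 |A_i|=r \quad\mbox{for } 1\leq i<q,\\
 \mbox{each vertex lies in at most $r-1$ of the sets } A_i.
\end{cases}
\end{equation}

If $q=2$, then $|V_1\setminus Z_0|=|V_2\setminus Z_0|$ and $|U_1|=r$ by \eqref{three}. We let $F_0$ be a perfect matching between $V_1\setminus Z_0$ and $V_2\setminus Z_0$, and let $F_1=\emptyset$.

Now let $q\geq3$. By \eqref{left},
\begin{equation}\label{sizeU}
 |U_0|\geq rq,\qquad |U_i|\geq r(q-1)\quad\mbox{for } 1\leq i<q.
\end{equation}
We choose the matchings in order. Suppose that $F_j$ has been chosen for all $j<i$, in agreement with \eqref{A}. Let $H_i$ be obtained from $H[U_i]$ by deleting the edges of these matchings, and let $a_i(v)\leq r-1$ be the number of indices $j<i$ with $v\in A_j$.

Let $v\in U_i$. Then $v\notin Z_i$, and for each $j<i$ the sets $Z_j$, $V(F_j)$ and $A_j$ are pairwise disjoint. Thus
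\[
 z(v)+|\{j<i: v\in V(F_j)\}|+a_i(v)\leq q-1.
\]
Together with \eqref{degH}, this shows that
\begin{equation}\label{non}
 v \mbox{ has at most } r+q-2+e(v)-a_i(v) \mbox{ non-neighbors in } H_i.
\end{equation}
In particular, $\deg_{H_i}(v)\geq|U_i|-r-q+1-e(v)$. At most one vertex has $e(v)=1$, so the degrees of any two vertices of $H_i$ sum to at least $2(|U_i|-r-q+1)-1$. By Lemma \ref{matching},
\begin{equation}\label{nu}
 \nu(H_i)\geq\min\big\{\lfloor|U_i|/2\rfloor,\ |U_i|-r-q+1\big\}.
\end{equation}

Suppose that $i=0$. Since $(r-2)(q-2)>0$, we have $|U_0|\geq rq>2r+2q-4$. As $|U_0|$ is even, $|U_0|\geq2(r+q-1)$. By \eqref{nu}, $H_0$ has a perfect matching, which we take as $F_0$.

Suppose that $i\geq1$, and let $t:=|U_i|-r$. Then $t$ is even, and $t\geq r(q-2)>2(q-2)$ by \eqref{sizeU}, so $t\geq2(q-1)$. By \eqref{nu}, $\nu(H_i)\geq t/2$. Call a vertex $v$ {\it heavy} if $a_i(v)=r-1$. Among the matchings of $H_i$ with exactly $t/2$ edges, let $F_i$ be one that covers as many heavy vertices as possible. Then $|A_i|=r$, and it remains to show that $A_i$ contains no heavy vertex.

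Suppose to the contrary that $u\in A_i$ is heavy. Then
\begin{equation}\label{qbig}
 r-1\leq i-1\leq q-2.
\end{equation}
The sets $A_1,\dots,A_{i-1}$ have $r$ elements each, so the number $h$ of heavy vertices satisfies
\[
 h\leq\frac{r(i-1)}{r-1}\leq\frac32(q-2).
\]
At most $h-1$ of them are covered by $F_i$. If $xy\in F_i$ and $y$ is not heavy, then $x$ is a non-neighbor of $u$ in $H_i$, for otherwise we could replace $xy$ by $xu$. So by \eqref{non}, $F_i$ covers at most $q-1+e(u)$ vertices that are not heavy. Since $F_i$ covers $t$ vertices,
\begin{equation}\label{final}
 r(q-2)\leq t\leq(h-1)+q-1+e(u)\leq\frac52(q-2)+e(u).
\end{equation}
In view of \eqref{qbig}, this forces $r=3$, $q=4$, $e(u)=1$ and $t=6$. But then $\varepsilon=1$, so $r_q$ is odd, and $r_q\geq5$ by \eqref{big}. Now \eqref{left} gives $|U_i|\geq3+3+4$, and so $t\geq7$, a contradiction. This completes the construction of the matchings.

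\medskip\noindent{\bf Step 4: The scaffold.}
Let $G$ be obtained from $H\cup R$ by deleting the edges of $F_0,\dots,F_{q-1}$. The graph $G$ is simple, because $H$ and $R$ are edge-disjoint. Conditions (S1) and (S2) hold by construction, and (S4) holds because $R\subseteq G$. By \eqref{A}, $a(v)\leq r-1$ for $v\in W$.

It remains to compute the degrees in $G$. For $0\leq i<q$, the sets $Z_i$, $A_i$ and $V(F_i)$ partition $W\setminus V_i$. Hence the number of matchings that cover a vertex $v\in W$ is $q-1-z(v)-a(v)$ if $v\notin V_q$, and is $q-z(v)-a(v)$ if $v\in V_q$. By \eqref{degH},
\[
 \deg_G(v)=
 \begin{cases}
 \big(N-r-z(v)\big)-\big(q-1-z(v)-a(v)\big) & \mbox{if } v\notin V_q,\\
 \big(N-r-z(v)-e(v)\big)+\big(1+e(v)\big)-\big(q-z(v)-a(v)\big) & \mbox{if } v\in V_q.
 \end{cases}
\]
Both expressions equal $N+1-q-r+a(v)=k-r+a(v)$, so (S3) holds.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.}
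By Theorem \ref{known}(i), $K$ is of Type~1 or Type~2. The graph $K_{r,r}$ is of Type~2 by Theorem \ref{known}(ii). If $n$ is even and $\df(K)<\odd(K)$, then $K$ is of Type~2 because \eqref{nec} is necessary for Type~1.

Suppose that neither condition of the theorem holds. We must show that $K$ is of Type~1. By Theorem \ref{known}(ii) and (iii), we may assume that $q\geq2$ and that $n$ is even. Then $\df(K)\geq\odd(K)$.

If $r=1$, then $\Delta(K)=n-1$, and
\[
 |E(\bar K)|+\nu(\bar K)=\frac{\df(K)}2+\frac{n-\odd(K)}2\geq\frac n2.
\]
So $K$ is of Type~1 by Theorem \ref{known}(iv). If $r=2$, then $\Delta(K)=n-2$ and $\bar K$ has at least three components, so $K$ is of Type~1 by Theorem \ref{known}(v). If $r\geq3$, then $K$ is of Type~1 by Theorems \ref{exists} and \ref{extend}.
\qed

\begin{remark}
In the proof of Theorem \ref{exists}, condition \eqref{nec} is used only to obtain \eqref{big} and to supply enough tokens in Step 1. The deficiency that is left over is taken up by the auxiliary edges of Step 2. For this reason the bound \eqref{non} does not depend on the sizes of $V_1,\dots,V_q$, and no case analysis on these sizes is needed.
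\end{remark}

\section{Corollaries}

We keep the notation of the previous sections. Following Chetwynd and Hilton \cite{CH}, a graph $G$ is {\it conformable} if it has a proper vertex coloring with $\Delta(G)+1$ colors in which at most $\sum_v(\Delta(G)-\deg_G(v))$ color classes, empty ones included, have size of different parity from $|V(G)|$. Their Conformability Conjecture predicts that for dense graphs, non-conformable subgraphs are essentially the only reason for being of Type~2. For complete multipartite graphs we obtain the following.

\begin{corollary}
A complete multipartite graph other than $K_{r,r}$ is of Type~1 if and only if it is conformable.
\end{corollary}

\begin{proof}
Consider a total coloring of $K$ with $N+1$ colors. If the number of vertices of some color is not congruent to $n$, then that color is missing at some vertex. There are at most $\df(K)$ such colors, so $K$ is conformable. Conversely, let $K$ be conformable. Each part of odd size contains a color class of odd size, so if $n$ is even, then $\odd(K)\leq\df(K)$. Now apply Theorem \ref{main}.
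\end{proof}

The method of \cite{DalalRodger} makes every part monochromatic, and it was shown in \cite{DPR2} that this is not always possible with $\Delta(K)+1$ colors. Our proof shows that for even $n$ and $r\geq 3$, one exceptional part is enough.

\begin{corollary}\label{mono}
Let $K$ be of Type~1, with $n$ even, $r\geq3$ and $q\geq2$. Then $K$ has a total coloring with $\Delta(K)+1$ colors in which every part, except possibly one largest part, is monochromatic. The exception cannot be removed.
\end{corollary}

\begin{proof}
Condition \eqref{nec} holds, so Theorems \ref{exists} and \ref{extend} give the coloring. For the last assertion, consider $K(3,3,3,5)$. It has deficiency $10$ and four odd parts, so it is of Type~1. If its largest part were monochromatic, then the color of that part would be missing at one of the other nine vertices. But these vertices have maximum degree, so no color is missing at them.
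\end{proof}

Finally, the criterion becomes very simple when $r$ is even, or when at most one part is larger than the others. The case $s=r$ of (ii) is Bermond's theorem \cite{Bermond}.

\begin{corollary}
Let $q\geq2$.
\begin{enumerate}
\item[\textup{(i)}] If $r$ is even, then $K$ is of Type~1.
\item[\textup{(ii)}] If $K$ has $q$ parts of size $r$ and one further part of size $s\geq r$, then $K$ is of Type~2 if and only if $r$ is odd, $q\equiv s$, and $q>s(s-r)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $r$ is even, then each part of odd size is larger than $r$, and so it contributes at least $1$ to $\df(K)$. This proves (i).

For (ii), we may therefore assume that $r$ is odd. Then $n$ is even if and only if $q\equiv s$. In that case $\df(K)=s(s-r)$ is even, and $\odd(K)=2\lceil q/2\rceil$. Hence $\df(K)<\odd(K)$ if and only if $s(s-r)<q$.
\end{proof}

\end{document}
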